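\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\hh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\nt}{|\hspace{-0.7pt}|\hspace{-0.7pt}|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf Structural stability and violent instability\\ of shock waves in general hyperelastic materials}
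\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fast shock waves of arbitrary amplitude in nonlinear elastodynamics, in any space dimension and for any strongly elliptic stored energy. With a planar shock we associate a family of plane waves, called silent, which are found from one polynomial equation (a quartic in two dimensions). We prove that if all silent waves are slower than the shock, then nearby curved shock fronts exist and are unique locally in time. This condition holds if and only if the shock is uniformly stable and remains so under small changes of the stored energy. The proof is by an energy method that needs neither a convex entropy nor any hypothesis on the multiplicities of characteristics. For shocks entering an undistorted isotropic solid we obtain the stability conditions in closed form. In Ogden materials such shocks are never violently unstable. In contrast, we construct isotropic polyconvex materials in which a genuinely nonlinear compressive shock entering the stress-free state is violently unstable.
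\end{abstract}

\section{Introduction}

We consider the equations of isentropic elastodynamics in Lagrangian coordinates,
\begin{equation}\label{eq}
\p_t^2y=\operatorname{div}P(\nabla y),\qquad P=DW ,
\end{equation}
where $y(t,x)\in\R^d$ is the motion, $d\ge2$, and $W(F)$ is a smooth stored energy. The acoustic tensor is the symmetric matrix $A(F,\xi)$ defined by
\[
r\cdot A(F,\xi)r=D^2W(F)[r\otimes\xi,r\otimes\xi].
\]
Our only standing assumption is strong ellipticity at the two states joined by the shock: $A(F,\xi)>0$ for real $\xi\ne0$. We want to know which fast shocks of \eqref{eq} are \emph{structurally stable}, that is, persist for a short time as piecewise smooth solutions with a curved front when the data are perturbed.

In gas dynamics, planar shocks were divided into uniformly stable, weakly stable and violently unstable ones by D'yakov \cite{Dy}. Structural stability of the uniformly stable ones is due to Blokhin (see \cite{BT}) and Majda \cite{M1,M2}. Majda's theorem covers symmetrizable systems with block structure. It was refined by M\'etivier \cite{Met} and extended to certain variable multiplicities by M\'etivier and Zumbrun \cite{MZ}.

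For solids, complete results at finite amplitude concern the neo-Hookean, or Hadamard, energy $W=\frac12|F|^2+h(\det F)$. Morando, Trakhinin and Trebeschi \cite{MTT} found a sufficient condition for structural stability in two dimensions by Blokhin's energy method. They concluded that elasticity is stabilizing, and asked whether violent instability can occur. Trakhinin \cite{T22} proved that their condition is sharp for uniform stability and that no shock is violently unstable. Shafeev and Trakhinin \cite{ST} did the same in three dimensions, and Plaza and Vallejo \cite{PV} treated all dimensions when $h'''<0$. For other energies, Corli \cite{Co} studied weak shocks, in particular for the Saint Venant--Kirchhoff material. Yegoryushkin and Shubin \cite{YS} factorized the dispersion equation for longitudinal shocks in isotropic media and gave sufficient conditions for instability.

The neo-Hookean material is exceptional, because its characteristic speeds are explicit and have constant multiplicity. In a general material neither is true. Moreover, a strongly elliptic energy need not be convex, even modulo null Lagrangians. Thus the general nonlinear theorems quoted above do not apply.

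In this paper we remove these restrictions. Let $F^-$ and $F^+$ be the deformation gradients ahead of and behind a planar shock of speed $s$, and put
\begin{equation}\label{Q}
Q=P(F^-)-P(F^+)-DP(F^+)(F^--F^+).
\end{equation}
We call a plane wave behind the shock \emph{silent} if its polarization $r$ and wave vector $\xi$ satisfy $r\cdot Q\xi=0$. The wave may be evanescent in the normal direction. Our stability condition is
\begin{equation}\label{S}\tag{S}
\text{every silent wave has normal speed less than $s$.}
\end{equation}

In Section \ref{s2} we formulate the free boundary problem. In Section \ref{s3} we show that \eqref{S} is necessary and sufficient for uniform stability that survives small changes of $W$, and we characterize violent instability (Theorem \ref{t1}). In Section \ref{s4} we prove that \eqref{S} implies structural stability (Theorem \ref{t2}). The key step is Lemma \ref{mult}, which turns \eqref{S} into a strictly dissipative energy integral for derivatives of high order. So the method of dissipative integrals \cite{BT,Tsiam}, used in \cite{MTT} for one material, gives the sharp condition for all of them.

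In Section \ref{s5} we solve the spectral problem explicitly for every fast shock entering an undistorted isotropic solid (Theorem \ref{t3}). In Ogden materials these shocks are never violently unstable, and for a large class of such materials all compressive ones are structurally stable (Theorem \ref{t4}). However, the stabilizing effect of elasticity is not a general law. For every compression ratio there is an isotropic polyconvex material with a violently unstable shock of that strength, although the shock is genuinely nonlinear and stable in one dimension (Theorem \ref{t5}).

We do not treat shocks of the slower families, thermal effects, or the nonlinear behavior of weakly stable shocks. Violent instability means ill-posedness of the linearized problem.

\section{Statement of the free boundary problem for shock waves}\label{s2}

Write $x=(x_1,x')$ and identify $\eta\in\R^{d-1}$ with $(0,\eta)\in\R^d$. Let $y=y^-$ for $x_1>\varphi(t,x')$ and $y=y^+$ for $x_1<\varphi(t,x')$, and let $[g]=g^+-g^-$. A continuous piecewise smooth $y$ is a weak solution if $y^\pm$ solve \eqref{eq} and
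\begin{equation}\label{RH}
[y]=0,\qquad \p_t\varphi\,[\p_ty]+[P](e_1-\nabla'\varphi)=0\qquad\text{on }x_1=\varphi .
\end{equation}
A planar shock consists of $\varphi=st$, $s>0$, and affine motions $\bar y^\pm$ with gradients $F^\pm$ such that
\begin{equation}\label{planar}
\bar y^+-\bar y^-=a(x_1-st),\qquad [P]e_1=s^2a,\qquad a\ne0 .
\end{equation}
We put $\mathbb A=DP(F^+)$ and $A(\xi)=A(F^+,\xi)$. The shock is a \emph{fast shock} if the Lax conditions of the extreme family hold:
\begin{equation}\label{Lax}
A(F^-,e_1)<s^2I,\qquad \cN:=A(e_1)-s^2I\ \text{ has signature }(1,d-1).
\end{equation}
A fast shock is supersonic relative to the material ahead. We therefore regard $y^-$ as a given smooth solution on $[0,T_0]\times\R^d$, obtained for instance by extending its data and solving the Cauchy problem \cite{HKM}. The unknowns are $y^+$ and $\varphi$.

We fix the boundary by a partial hodograph transformation, as Majda and Thomann \cite{MT} did for scalar equations. Let $a^*=a/|a|^2$ and
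\[
u=y^+-y^--a(x_1-st),\qquad X_1=x_1-st+a^*\cdot u,\qquad u(t,x)=U(t,X_1,x').
\]
If $\nabla u$ is small, the region behind the shock becomes $X_1<0$. The condition $[y]=0$ becomes $U=a\psi$ on $X_1=0$, where $\psi=st-\varphi$.

Let $\tilde\p_i$ and $\p_i$, $0\le i\le d$, be the derivatives in the variables $(t,x_1-st,x')$ and $X=(t,X_1,x')$. With $B=(I-\p_1U\otimes a^*)^{-1}$, the chain rule gives
\[
\tilde\p_iu=B\p_iU,\qquad \tilde\p_i\tilde\p_ju=B\,Y_i^kY_j^l\,\p_k\p_lU,\qquad Y_i^k=\delta_i^k+\delta_1^k\,a^*\cdot B\p_iU .
\]
Repeated indices are summed. Multiplying \eqref{eq} by $B^\top$, we obtain
\begin{equation}\label{nl}
E^{ij}(\p y^-,\p U)\,\p_i\p_jU=f(\p y^-,\p^2y^-,\p U)\qquad\text{for }X_1<0 .
\end{equation}
Here the matrices $E^{ij}=E^{ji}$ are symmetric, $f$ is linear in $\p^2y^-$, and $y^-$ is evaluated at the original point $(t,x)$. At the planar shock, the derivative of the second condition in \eqref{RH} with respect to $\p_1U$ is $\cN$. By the implicit function theorem, \eqref{RH} is equivalent near the planar shock to
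\begin{equation}\label{nlb}
U=a\psi,\qquad \p_1U=\mathcal B(\p y^-,\p_t\psi,\nabla'\psi)\qquad\text{on }X_1=0,
\end{equation}
with $\mathcal B$ smooth. Smooth initial data are \emph{compatible} if the Taylor series at $t=0$ which they determine through \eqref{nl} satisfies \eqref{nlb} to all orders.

\section{Constant coefficients linearized problem associated with planar shock waves}\label{s3}

In this section and the next we write $x_1$ for $X_1$ and $u$ for $U$. Let $D=\p_t-s\p_1$ and define the matrix $C(\eta)$ by $C(\eta)w=\mathbb A(w\otimes\eta)e_1$. Linearization of \eqref{nl}, \eqref{nlb} gives
\begin{gather}
L_0u:=D^2u-A(\nabla)u=0\qquad\text{for }x_1<0,\label{lin}\\
u=a\psi,\qquad \p_1u=Z\psi:=-\cN^{-1}\big(2sa\,\p_t+C(\nabla')a+[P]\nabla'\big)\psi\qquad\text{on }x_1=0.\label{linb}
\end{gather}
On complex vectors the dot is bilinear and $\langle\cdot,\cdot\rangle$ is Hermitian. For exponentials $e^{i(\lambda x_1+\eta\cdot x'-\tau t)}$, with $\eta$ real, we put
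\[
\zeta=(\tau,\eta),\qquad \xi=(\lambda,\eta),\qquad\omega=\tau+s\lambda .
\]
The symbol of $L_0$ is
\[
\cL=A(\xi)-\omega^2I=\cN\lambda^2+\cM\lambda+\cK,\qquad \cM=C+C^\top-2s\tau I,\quad\cK=A(\eta)-\tau^2I.
\]
After the Fourier--Laplace transform, $V=(\hat u,-i\p_1\hat u)$ satisfies $-i\p_1V=GV$ and $V(0)=\hat\psi z$, where
\[
G=\begin{pmatrix}0&I\\-\cN^{-1}\cK&-\cN^{-1}\cM\end{pmatrix},\qquad
z=\begin{pmatrix}a\\ \cN^{-1}(2s\tau a-C(\eta)a-[P]\eta)\end{pmatrix}.
\]
The eigenvectors of $G$ are the vectors $(r,\lambda r)$ with $\cL r=0$. Since $Q=\mathbb A(a\otimes e_1)-[P]$, we have $Qe_1=\cN a$ and $Q\eta=C(\eta)^\top a-[P]\eta$. Hence
\begin{equation}\label{H}
\cH:=\begin{pmatrix}\cM&\cN\\ \cN&0\end{pmatrix}\quad\text{satisfies}\quad
\cH G=\begin{pmatrix}-\cK&0\\0&\cN\end{pmatrix},\qquad \cH z=\begin{pmatrix}Q\eta\\ Qe_1\end{pmatrix}.
\end{equation}

Let $\Im\tau>0$. By strong ellipticity, $\det\cL$ has no real root $\lambda$. For $\eta=0$ the roots are $\tau/(\pm c_j-s)$, where $c_j^2$ are the eigenvalues of $A(e_1)$. By \eqref{Lax} and continuity, for every $\eta$ exactly one root $\lambda^+$ lies in the upper half-plane, and it is simple. Let $r^+$ be a unit null vector of $\cL$ at $\lambda^+$. Since $\cL^\top=\cL$, integration by parts shows that a decaying solution of $L_0u=f_0$ satisfies
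\begin{equation}\label{green}
(r^+,\lambda^+r^+)\cdot\cH V(0)=i\int_{-\infty}^0e^{-i\lambda^+x_1}\,r^+\cdot\hat f_0\,dx_1 .
\end{equation}
For $f_0=0$ the decaying solutions form a space of dimension $2d-1$. So their values $V(0)$ fill the hyperplane on which the left side of \eqref{green} vanishes. By \eqref{H}, the Lopatinski determinant is therefore
\[
\Delta(\zeta)=r^+\cdot Q\xi^+,\qquad \xi^+=(\lambda^+,\eta).
\]
For $|\zeta|=1$ its modulus is comparable to the distance from $z$ to that hyperplane. The reduction to a scalar product is classical for extreme shocks; see \cite{BS,PV}.

As in \cite{Kr,M1}, the shock is \emph{violently unstable} if $\Delta$ has a zero with $\Im\tau>0$. Rescaling the corresponding normal mode then gives arbitrarily large growth rates. The shock is \emph{uniformly stable} if $|\Delta|\ge c|\zeta|$ for $\Im\tau>0$, with $c>0$, and \emph{weakly stable} in the remaining case.

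\begin{definition}
A \emph{wave} is a triple $(\omega,\xi,r)$ with $\omega\in\C$, $\xi=(\lambda,\eta)\in\C\times\R^{d-1}$, $\xi\ne0$, $r\in\C^d\setminus\{0\}$ and $A(\xi)r=\omega^2r$. It is \emph{real} if $\lambda$ is real, in which case $\omega$ is real and nonzero. Its \emph{normal speed} is
\[
v=\frac{\langle\p_\lambda A(\xi)r,r\rangle}{2\omega|r|^2}\quad\text{if }\lambda\in\R,\qquad v=\frac{\Im\omega}{\Im\lambda}\quad\text{if }\lambda\notin\R .
\]
It is \emph{silent} if $r\cdot Q\xi=0$.
\end{definition}

For a real wave at a simple eigenvalue, $v$ is the group velocity $\p\omega/\p\lambda$. Taking the imaginary part of $\langle A(\xi)r,r\rangle=\omega^2|r|^2$, we see that every wave satisfies
\begin{equation}\label{v}
2v\,\Re\omega\,|r|^2=\langle\p_\lambda A(\Re\xi)r,r\rangle .
\end{equation}
Hence $v$ depends continuously on the wave and on $A$, including at real waves. It is unchanged when $(\omega,\xi)$ is replaced by $-(\omega,\xi)$, and it changes sign with $\omega$.

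\begin{theorem}\label{t1}
Consider a planar fast shock.
\begin{enumerate}
\item[(a)] It is violently unstable if and only if some non-real silent wave has $v>s$.
\item[(b)] If \eqref{S} holds, it is uniformly stable, and so is every fast shock with sufficiently close $A$, $Q$, $s$.
\item[(c)] Suppose that a silent wave has $v\ge s$. If this wave is non-real, or if $\omega^2$ is a simple eigenvalue of $A(\xi)$, the shock is not uniformly stable. In every case there are smooth energies, arbitrarily close to $W$ in $C^\infty$, for which \eqref{planar} is a fast shock that is not uniformly stable.
\end{enumerate}
\end{theorem}

\begin{proof}
For a non-real wave we may assume $\Im\lambda>0$. Then $\Im\tau=(v-s)\Im\lambda$, which proves (a).

If (b) failed, there would be shocks converging to the given one, and points $\zeta_n$ with $|\zeta_n|=1$, $\Im\tau_n>0$ and $\Delta_n(\zeta_n)\to0$. The roots $\lambda_n^+$ are bounded and the corresponding waves have $v_n>s_n$. A subsequence converges to a silent wave with $v\ge s$. (The limit has $\xi\neq0$, since $\xi=0$ forces $\omega=0$ and $\zeta=0$.) This contradicts \eqref{S}.

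For (c), take first a non-real wave with $\Im\lambda>0$. By (a) we may assume $v=s$, so that $\tau$ is real. If $\tau$ is moved slightly into the upper half-plane, the roots near $\lambda$ stay in the upper half-plane. So $\lambda$ is simple and is the limit of $\lambda^+$. Then $r^+$ tends to a multiple of $r$, and $\Delta\to0$.

Next take a real wave for which $(\omega,r)$ continues to an eigenpair $(\omega(\lambda'),r(\lambda'))$ analytic near $\lambda$. This holds if $\omega^2$ is simple. The function $\tau(\lambda')=\omega(\lambda')-s\lambda'$ is real on the real axis and is not constant, because $\cN$ is invertible. Also $\tau'(\lambda)=v-s\ge0$. Hence there are points $\lambda'\to\lambda$ with $\Im\lambda'>0$ and $\Im\tau(\lambda')>0$. At these points $\lambda'=\lambda^+$, and again $\Delta\to0$.

Finally let the wave be real and $\omega^2$ multiple. Then $\eta\ne0$ by \eqref{Lax}. Since $v$ is a weighted mean of the speeds for $\Re r$ and $\Im r$, we may take $r$ real and $|r|=1$. Put
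\[
W_\eps(F)=W(F)-\tfrac\eps2\chi(F)\big(r\cdot(F-F^+)\eta\big)^2,
\]
where the cutoff $\chi$ equals $1$ near $F^+$ and $0$ near $F^-$. This does not change $P(F^\pm)$, $A(F^\pm,e_1)$, $Q$ or $\p_\lambda A$. For small $\eps>0$, the vector $r$ belongs to the simple eigenvalue $\omega^2-\eps|\eta|^4$. The wave is still silent and its speed has increased, so the previous case applies.
\end{proof}

\begin{remark}
The silent waves are found algebraically. The vectors orthogonal to all $A(\xi)^kQ\xi$, $k\geq0$, form an invariant subspace of the symmetric matrix $A(\xi)$. So, as in the controllability test of Kalman and Hautus, $\xi\neq0$ carries a silent wave if and only if
\[
\det\big(Q\xi,\ A(\xi)Q\xi,\ \dots,\ A(\xi)^{d-1}Q\xi\big)=0 .
\]
The left side is homogeneous of degree $d^2$. Thus for $d=2$, whatever the material and the deformation, \eqref{S} is checked at the roots of one quartic (unless it vanishes identically). The polarization there is $r=(Q\xi)^\perp$ whenever $Q\xi\ne0$.
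\end{remark}

The next result shows that \eqref{S} holds for weak shocks in any material, however anisotropic; compare \cite{Met90,Co}.

\begin{proposition}
Let the largest eigenvalue $c_0^2$ of $A(F^-,e_1)$ be simple, with unit eigenvector $r_0$, and let $D^3W(F^-)[r_0\otimes e_1]^3\ne0$. Then every fast shock \eqref{planar} with $|a|$ small enough satisfies \eqref{S}.
\end{proposition}

\begin{proof}
For a wave with $|r|=1$, let $q$ be the scalar product on $\R^d$ given by $q(k,k)=\langle A(k)r,r\rangle$. By \eqref{v} and the real part of $\langle A(\xi)r,r\rangle=\omega^2$,
\[
v\Re\omega=q(\Re\xi,e_1),\qquad(\Re\omega)^2=q(\Re\xi,\Re\xi)+\big(v^2-q(e_1,e_1)\big)(\Im\lambda)^2 .
\]
If $v^2\ge q(e_1,e_1)$, we get equality in the Cauchy--Schwarz inequality, and so $\eta=0$.

As $a\to0$ we have $s\to c_0$ and $Q/|a|^2\to Q_0=\frac12D^2P(F^-)[r_0\otimes e_1]^2$. Normalized silent waves with $v\ge s$ would accumulate at a wave for the state $F^-$ with $v\ge c_0$ and $r\cdot Q_0\xi=0$. That wave has $\eta=0$, hence $r\parallel r_0$. This contradicts $r_0\cdot Q_0e_1\ne0$.
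\end{proof}

\section{Energy method for general materials}\label{s4}

Throughout this section we assume \eqref{S}. For real $\zeta\neq0$ consider the Hermitian form
\[
\hh(V,V')=\langle\cH(\tau+sG)V,V'\rangle,\qquad
\cH(\tau+sG)=\begin{pmatrix}\tau\cM-s\cK&\tau\cN\\ \tau\cN&s\cN\end{pmatrix}.
\]
We will see that it is the symbol of the energy flux through the boundary. By \eqref{H}, $G$ is symmetric with respect to $\hh$. An eigenvector $V=(r,\lambda r)$ of $G$ defines a wave with $\omega\ne0$, and
\begin{equation}\label{hV}
\hh(V,z)=\omega\,r\cdot Q\xi,\qquad \hh(V,V)=2\omega^2|r|^2(v-s)\quad\text{if }\lambda\in\R .
\end{equation}
The boundary conditions would be strictly dissipative if $\hh(z,z)>0$. This fails in general, but it can be restored by differentiating the equation.

\begin{lemma}\label{mult}
For every sufficiently large $m$ there are finitely many real homogeneous polynomials $p_k(\tau,\lambda,\eta)$ of degree $m$, spanning all such polynomials, and $c>0$ such that
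\begin{equation}\label{pos}
\sum_k\hh\big(p_k(\tau,G,\eta)z,\,p_k(\tau,G,\eta)z\big)\ge c|\zeta|^{2m+2}\qquad\text{for all real }\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\zeta_0$ with $|\zeta_0|=1$, and let $\mathcal C\subset\C^{2d}$ be the span of $z,Gz,G^2z,\dots$ We claim that $\hh$ takes a positive value on $\mathcal C$. The argument is a finite-dimensional form of Pontryagin's invariant subspace theorem \cite{GLR}.

Suppose that $\hh\le0$ on $\mathcal C$. The $\hh$-orthogonal complement $\mathcal Y$ of $\mathcal C$ is invariant under $G$. If $\hh$ were negative definite on $\mathcal Y$, we would have $\C^{2d}=\mathcal C\oplus\mathcal Y$ and $\hh\le0$ everywhere. This is impossible, because $\hh$ equals $s\langle\cN w,w\rangle$ on the vectors $(0,w)$, and $\cN$ has a positive eigenvalue.

Take an eigenvector $V\in\mathcal Y$ of $G$. If $\hh(V,V)<0$, pass to its $\hh$-orthogonal complement in $\mathcal Y$, which is again invariant and not negative definite. After finitely many steps we find an eigenvector $V\in\mathcal Y$ with $\hh(V,V)\ge0$. By \eqref{hV} it is a silent wave. If it is real, then $v\ge s$ by \eqref{hV}. If it is not, then $v=s$ because $\tau$ is real. This contradicts \eqref{S} and proves the claim.

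Thus $\hh(p(G)z,p(G)z)>0$ at $\zeta_0$ for some $p(\lambda)=\sum_{j<2d}c_j\lambda^j$. As $G$, $z$ and $\cH$ are real, we may take $p$ real. Replace it by the homogeneous polynomial $\sum c_j\lambda^j(\zeta\cdot\zeta_0)^{2d-1-j}$. Then $\hh(p(G)z,p(G)z)$ is a homogeneous polynomial in $\zeta$ of degree $4d$, positive near $\zeta_0$.

By compactness we obtain polynomials $p^1,\dots,p^J$ whose associated functions $f_1,\dots,f_J$ satisfy $\max_jf_j\ge c>0$ on the unit sphere. Let $|f_j|\le K$ there. For large $n$,
\[
\sum_j(K+f_j)^{2n}f_j\ge c(K+c)^{2n}-JK^{2n+1}>0 .
\]
So the family $(K|\zeta|^{4d}+f_j)^np^j$ satisfies \eqref{pos} for one value of $m$. Multiplying it by all monomials in $\zeta$ of a given degree, we reach any larger $m$. Finally we add small multiples of all monomials of degree $m$ in $(\tau,\lambda,\eta)$.
\end{proof}

Let $\Omega=\{(t,x)\in\R^{1+d}:x_1<0\}$. For $\gamma\ge1$ we use the norms
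\[
\|u\|_k^2=\sum_{|\alpha|\le k}\gamma^{2(k-|\alpha|)}\|e^{-\gamma t}\p^\alpha u\|^2_{L^2(\Omega)},\qquad
\langle u\rangle_k^2=\sum_{j\le k}\big|\p_1^ju|_{x_1=0}\big|_{k-j}^2,
\]
where $|\cdot|_k$ is the analogue of $\|\cdot\|_k$ on $\p\Omega$. The trace inequality reads $\gamma\langle u\rangle_{k-1}^2\le C\|u\|_k^2$. Let $\nt\cdot\nt_m$ be the norm of the unweighted space $W^{m,\infty}(\Omega)+H^m(\Omega)$. For $m\ge d+3$, $k\le m$ and $|\alpha|=m$, the Sobolev product estimates give, uniformly in $\gamma$,
\begin{equation}\label{prod}
\begin{gathered}
\|cw\|_k\le C\nt c\nt_m\|w\|_k,\qquad \langle cw\rangle_{m-1}\le C\nt c\nt_m\langle w\rangle_{m-1},\\
\|[\p^\alpha,c]w\|_0\le C\nt c\nt_m\|w\|_{m-1}.
\end{gathered}
\end{equation}

Let $L=E^{ij}\p_i\p_j$ have real symmetric coefficients $E^{ij}(t,x)=E^{ji}(t,x)$, and let $E_0^{ij}$ be those of $L_0$. For the existence proof we also need a frequency truncation. Let $\Pi$ be either the identity or the operator $\Pi_n$ which restricts the Fourier transform of $e^{-\gamma t}u$ in $(t,x')$ to the ball of radius $n$. It is an orthogonal projection for $\|\cdot\|_0$ and commutes with derivatives. Consider the problem
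\begin{equation}\label{var}
\Pi Lu=f\quad\text{in }\Omega,\qquad u=a\psi,\quad\p_1u=Z\psi+g\quad\text{on }\p\Omega .
\end{equation}

\begin{proposition}\label{apriori}
For every sufficiently large $m$ there are $\eps_m,C>0$ with the following property. If $\eps:=\max\nt E^{ij}-E_0^{ij}\nt_m\le\eps_m$ and $\gamma\ge1$, then every solution $u=\Pi u$ of \eqref{var} with $\|u\|_{m+2}<\infty$ satisfies
\begin{equation}\label{est}
\gamma\|u\|_{m+1}^2+|\psi|_{m+1}^2\le CR^2,\qquad R^2:=\gamma^{-1}\|f\|_m^2+|g|_m^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: traces.} Put $f_0=L_0u=f-\Pi(L-L_0)u$ and $\varrho=|g|_m+\langle f_0\rangle_{m-1}$. We solve $L_0u=f_0$ for $\p_1^2u$, differentiate, and use the boundary conditions. This gives
\begin{equation}\label{traces}
|\p_1^ju-Z_j\psi|_{m+1-j}\le C\varrho,\qquad 0\le j\le m+1 .
\end{equation}
Here $Z_j$ is a tangential differential operator, homogeneous of order $j$, whose symbol is the first block of $(iG)^jz$. In particular,
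\[
\langle u\rangle_{m+1}\le C(|\psi|_{m+1}+\varrho),\qquad\gamma\langle u\rangle_m\le C(\gamma|\psi|_m+\varrho).
\]
By \eqref{prod}, $\varrho\le C(R+\eps\langle u\rangle_{m+1})$. For small $\eps$ it follows that $\varrho\le C(R+\eps|\psi|_{m+1})$.

\emph{Step 2: energy identity.} Write $D=D^i\p_i$. By symmetry of the coefficients,
\[
2Lw\cdot Dw=\p_iJ^i+O(\eps|\p w|^2),\qquad J^i=2E^{ij}\p_jw\cdot Dw-D^iE^{jk}\p_jw\cdot\p_kw .
\]
Let $A(\xi)=A^{jk}\xi_j\xi_k$ with $A^{jk}=A^{kj}$, $1\le j,k\le d$. Up to errors $O(\eps|\p w|^2)$, the forms $J^0$ and $J^1$ equal
\[
J_0^0(w)=|Dw|^2+A^{jk}\p_jw\cdot\p_kw,\qquad J_0^1(w)=-sJ_0^0(w)-2A^{1k}\p_kw\cdot Dw .
\]
We apply this to $w_k=p_k(-\p_t,\p_1,\nabla')u$, multiply by $e^{-2\gamma t}$, integrate and sum. Since $Dw_k=\Pi Dw_k$, we may replace $Lu$ by $\Pi Lu=f$ in the scalar products. The commutators are bounded by \eqref{prod}. We obtain
\begin{multline}\label{en}
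2\gamma\sum_k\int_\Omega e^{-2\gamma t}J_0^0(w_k)+\sum_k\int_{\p\Omega}e^{-2\gamma t}J_0^1(w_k)\\
\le C\|f\|_m\|u\|_{m+1}+C\eps\big(\gamma\|u\|_{m+1}^2+\langle u\rangle_{m+1}^2\big).
\end{multline}

\emph{Step 3: lower bounds.} By strong ellipticity, the integral of $A^{jk}\p_jw\cdot\p_kw$ over $x_1<0$ is coercive on functions with zero trace. Subtracting the harmonic extension of the trace, we find for general $w$ that this integral is at least
\[
c\|\nabla w\|_{L^2}^2-C\|w|_{x_1=0}\|_{L^2}\|\nabla'w|_{x_1=0}\|_{L^2}.
\]
The $p_k$ span all homogeneous polynomials of degree $m$, and $\gamma\|w\|_0\le\|\p_tw\|_0$. So the first sum in \eqref{en}, with its factor $2\gamma$, is at least $c\gamma\|u\|_{m+1}^2-C\gamma\langle u\rangle_m\langle u\rangle_{m+1}$.

For real $\zeta$, substitute $(w,\p_1w)=(V_0,iV_1)e^{i(\eta\cdot x'-\tau t)}$ in the Hermitian form associated with $J_0^1$. The result is
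\[
s\langle\cN V_1,V_1\rangle+2\tau\Re\langle\cN V_1,V_0\rangle+\langle(\tau\cM-s\cK)V_0,V_0\rangle=\hh(V,V).
\]
Now replace $\p_1^ju$ by $Z_j\psi$ in the second sum in \eqref{en}. By \eqref{traces} the error is at most $C\varrho(|\psi|_{m+1}+\varrho)$. What remains is a quadratic form in the derivatives of $\psi$ of order $m+1$, whose symbol at real $\zeta$ is the left side of \eqref{pos}. The weight replaces $\tau$ by $\tau+i\gamma$, which changes the symbol by $O(\gamma(|\zeta|+\gamma)^{2m+1})$. By Plancherel's theorem this form is at least $c|\psi|_{m+1}^2-C\gamma|\psi|_m|\psi|_{m+1}$.

Combining these bounds with Step 1, we get for small $\eps$
\begin{equation}\label{pre}
\gamma\|u\|_{m+1}^2+|\psi|_{m+1}^2\le C\big(R^2+\gamma^2|\psi|_m^2\big).
\end{equation}

\emph{Step 4: low frequencies.} The frequencies with $|\Re\zeta|\ge K\gamma$ contribute at most $CK^{-2}|\psi|_{m+1}^2$ to $\gamma^2|\psi|_m^2$. Fix $K$ so large that this is absorbed in \eqref{pre}. For $|\Re\zeta|\le K\gamma$ and $\Im\tau=\gamma$, we have $\Im\lambda^+\ge c\gamma$ by homogeneity and compactness, and $|\Delta|\ge c\gamma$ by Theorem \ref{t1}(b). Then \eqref{green} gives
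\[
\gamma^2|\hat\psi|^2\le C\big(|\hat g|^2+\gamma^{-1}\|\hat f_0\|_{L^2(x_1<0)}^2\big).
\]
So these frequencies contribute at most
\[
C\gamma^{2m}\big(|g|_0^2+\gamma^{-1}\|f_0\|_0^2\big)\le C\big(R^2+\eps^2\gamma\|u\|_{m+1}^2\big).
\]
For small $\eps$, \eqref{est} follows.
\end{proof}

Since \eqref{est} loses no derivatives, it leads to the main nonlinear result. The remaining steps are given in Appendices \ref{appA} and \ref{appB}.

\begin{theorem}\label{t2}
Let $W$ be strongly elliptic at $F^\pm$, and let the planar fast shock \eqref{planar} satisfy \eqref{S}. For every sufficiently large integer $m$ there is $\eps>0$ with the following property.

Let $y^-$ be a $C^\infty$ solution of \eqref{eq} on $[0,T_0]\times\R^d$, and let compatible $C^\infty$ initial values of $\varphi$, $y^+$ and $\p_ty^+$ be given. Assume that $y^-$ and these data coincide with the planar shock for large $|x|$. Assume also that at $t=0$ the functions $\nabla'\varphi$, $\nabla y^\pm$ and $\p_ty^\pm$ differ from their values for the planar shock by at most $\eps$.

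Then for some $T>0$ the problem \eqref{eq}, \eqref{RH} has a unique solution $(y^+,\varphi)$ with these data such that
\[
y^+-\bar y^+\in H^{m+1}(\{0<t<T,\ x_1<\varphi\}),\qquad\varphi-st\in H^{m+1}((0,T)\times\R^{d-1}).
\]
\end{theorem}

\section{Spectral analysis for isotropic materials}\label{s5}

Let $d=3$ and let $W$ be frame-indifferent and isotropic. Then $W(F)=w(\kappa_1,\kappa_2,\kappa_3)$ is a symmetric function of the principal stretches. We suppose that the material ahead is undistorted, that is, $F^-$ is a multiple of a rotation. After rotating and rescaling, $F^-=I$.

Every fast shock is then longitudinal. Indeed, let $O$ be a rotation about $e_1$. Since $P(OFO^\top)=OP(F)O^\top$, the vector $Oa$ satisfies the jump relation in \eqref{planar} with the same $s$. Differentiating in the angle gives $\cN(e_1\times a)=0$, so $a\parallel e_1$. Thus $F^+=\diag(\kappa,1,1)$ with $\kappa\ne1$.

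Denoting derivatives of $w$ at $(\kappa,1,1)$ by subscripts, we put
\[
\alpha=w_{11},\quad\delta=w_{22},\quad\mu=\frac{\kappa w_1-w_2}{\kappa^2-1},\quad\beta=w_{12}+\frac{w_1-w_2}{\kappa-1},\quad b=\beta-\mu .
\]
By rotational symmetry and homogeneity it suffices to consider $\eta=0$ and $\xi=(\lambda,1,0)$. The standard formulas for the moduli of an isotropic material \cite[Chapter 6]{Og} give
\begin{equation}\label{Aiso}
A(\xi)=\begin{pmatrix}\alpha\lambda^2+\mu&b\lambda&0\\ b\lambda&\mu\lambda^2+\delta&0\\0&0&\mu\lambda^2+\mu'\end{pmatrix},
\end{equation}
where $\mu'>0$. Behind the shock, \eqref{Lax} reads $\mu<s^2<\alpha$.

We have $[w_1]=s^2(\kappa-1)$, and $w_1=w_2$ ahead of the shock. Hence $[w_2]=s^2(\kappa-1)-(w_1-w_2)$, and \eqref{Q} becomes
\[
Q=(\kappa-1)(\alpha-s^2)\diag(1,\theta,\theta),\qquad\theta=\frac{\beta-s^2}{\alpha-s^2}.
\]
For $\theta\ne0$ we put
\[
\rho=\alpha-\frac b\theta=s^2-\frac{s^2-\mu}\theta,\qquad\text{and, if also $\theta\ne1$,}\qquad
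\Lambda=\frac{\theta(\mu+b\theta-\delta)}{(s^2-\mu)(1-\theta)} .
\]

\begin{theorem}\label{t3}
A fast shock entering an undistorted isotropic solid is violently unstable if and only if
\begin{equation}\label{viol}
\beta<0\qquad\text{and}\qquad\beta(\beta-s^2)>\delta(\alpha-s^2).
\end{equation}
If \eqref{viol} fails, the shock satisfies \eqref{S}, and so is uniformly and structurally stable, except in precisely the following cases:
\begin{enumerate}
\item[(A)] $\beta<0$ and $\beta(\beta-s^2)=\delta(\alpha-s^2)$;
\item[(B)] $\theta\notin\{0,1\}$, $\Lambda>0$ and $\Lambda(\rho\theta^2+\mu\Lambda)^2\ge s^2(\mu+\rho\Lambda)(\theta^2+\Lambda)^2$;
\item[(C)] $\theta=0$, $\delta=\mu$ and $b^2\ge4s^2\mu$.
\end{enumerate}
In cases {\rm(A)} and {\rm(C)}, and in case {\rm(B)} with $b\ne0$, it is weakly stable.
\end{theorem}

\begin{proof}
For $\eta=0$ the silent waves have $r\perp e_1$ and $|v|=\sqrt\mu<s$. Let $\xi=(\lambda,1,0)$. A wave polarized along $e_3$ has $\omega^2=\mu\lambda^2+\mu'$. Its real and imaginary parts give
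\[
v\Re\omega=\mu\Re\lambda,\qquad(\Re\omega)^2=\mu(\Re\lambda)^2+\mu'+(v^2-\mu)(\Im\lambda)^2,
\]
and these imply $|v|\le\sqrt\mu$. The component $r_3$ does not enter the silence condition. The speed of a wave with mixed polarization is a weighted mean of the speeds of its two parts. So only the upper $2\times2$ block of \eqref{Aiso} matters.

Suppose that $\theta=0$. Then $b=s^2-\mu>0$. For $\lambda\ne0$ a silent polarization would be $e_2$, which is not an eigenvector. For $\lambda=0$ all waves are silent. Their speed is $0$ if $\delta\ne\mu$, and has maximum $b/(2\sqrt\mu)$ if $\delta=\mu$. This gives case (C).

Suppose that $\theta\ne0$. The silent polarization is $r=(\theta,-\lambda)$. If $\lambda=0$, then $v=0$. If $\lambda\ne0$, then $r$ is an eigenvector exactly when
\begin{equation}\label{sil}
\omega^2=\mu+\rho\lambda^2=\mu\lambda^2+\delta-b\theta .
\end{equation}
For real $\lambda$ the speed is
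\begin{equation}\label{viso}
v=\frac\lambda\omega\cdot\frac{\rho\theta^2+\mu\lambda^2}{\theta^2+\lambda^2}.
\end{equation}
If $\theta=1$, then $\rho=\mu$, and $|v|\le\sqrt\mu$ as for the waves along $e_3$. Otherwise \eqref{sil} means $\lambda^2=\Lambda$. For $\Lambda>0$, the inequality $v^2\ge s^2$ is case (B).

For $\Lambda<0$ the number $\lambda$ is imaginary. If $\omega^2\ge0$, then $v=0$. Otherwise $v^2=\rho+\mu/\Lambda$. So $v^2\ge s^2$ exactly when $-(\rho-s^2)\Lambda\ge\mu$. This requires $\rho>s^2$, that is, $\theta<0$. Moreover,
\[
-(\rho-s^2)\Lambda-\mu=\frac{\beta\theta-\delta}{1-\theta}.
\]
Conversely, $\theta<0$ and $\beta\theta\ge\delta$ imply $\Lambda<0$ by the same identity. Since $\delta>0$, these two inequalities are equivalent to $\beta<0$ and $\beta\theta\ge\delta$. By Theorem \ref{t1}(a) we obtain \eqref{viol}, and equality gives case (A).

In case (A) the offending wave is non-real. In cases (B) with $b\ne0$ and (C), the offending eigenpair of the $2\times2$ block continues analytically in $\lambda$. In (B) this is because $b\lambda\ne0$ makes the eigenvalue simple in that block, and in (C) it follows from Rellich's theorem. The proof of Theorem \ref{t1}(c) then shows that the shock is not uniformly stable.
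\end{proof}

\begin{remark}
For a gas, $w=h(\kappa_1\kappa_2\kappa_3)$, we formally have $\mu=0$, $\beta>0$ and $\Lambda=-\kappa\theta$. With $M^2=s^2/\alpha$, case (B) becomes $M^2(\kappa^{-1}-1)\ge1$, which is Majda's condition for weak stability \cite{M1}.
\end{remark}

We apply Theorem \ref{t3} to energies of Ogden's form \cite{Og},
\begin{equation}\label{ogden}
w=\sum_ig_1(\kappa_i)+\sum_{i<j}g_2(\kappa_i\kappa_j)+h(\kappa_1\kappa_2\kappa_3).
\end{equation}

\begin{theorem}\label{t4}
If $g_1$, $g_2$ and $h$ are convex, no fast shock entering an undistorted state of the material \eqref{ogden} is violently unstable.

Suppose in addition that $g_1$ and $g_2$ are nonnegative combinations of powers with exponents at least $2$, that $h''>0$, and that the pressure law $t\mapsto-(g_2+h)'(1/t)$ is convex. Then every compressive ($\kappa<1$) fast shock entering an undistorted state is uniformly and structurally stable.
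\end{theorem}

\begin{proof}
Put $\Phi=g_1+g_2$ and $H=g_2+h$. Let $m_\Phi$ and $m_H$ be the slopes of the chords of $\Phi'$ and $H'$ between $\kappa$ and $1$. Both are nonnegative. With $H''=H''(\kappa)$,
\begin{gather*}
\alpha=\Phi''(\kappa)+H'',\qquad\delta=\Phi''(1)+\kappa^2H'',\qquad\beta=m_\Phi+\kappa H'',\\
s^2=m_\Phi+m_H,\qquad\mu=\frac{\Phi'(1)-\kappa\Phi'(\kappa)}{1-\kappa^2}.
\end{gather*}
Thus $\beta\ge0$, which excludes \eqref{viol} and (A).

Under the further assumptions, convexity of the pressure gives $\kappa H''\ge m_H$, so $\theta\ge0$. For $\theta=1$ there is no exceptional case. For $\theta>1$ we have $\mu<\rho<s^2$, and \eqref{sil}, \eqref{viso} give $v^2<\rho$ for the real silent waves. It remains to treat $0\le\theta<1$.

Let $\sigma=m_\Phi-\Phi''(\kappa)$. We claim that
\[
\kappa\sigma+m_\Phi\le\Phi''(1),\qquad\mu\le\Phi''(1).
\]
Both inequalities are linear in $\Phi$, so we may take $\Phi'=t^n$ with $n\ge1$. With $\kappa=e^{-2x}$, the first becomes $\tanh nx\le n\tanh x$. The second follows from $(1-\kappa^{n+1})/(1-\kappa^2)\le(n+1)/2$.

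The definition of $\theta$ gives $(\theta-\kappa)H''=\theta\sigma-(1-\theta)m_H\le\theta\sigma$. Therefore
\[
b\theta\le\kappa^2H''+\theta(\kappa\sigma+m_\Phi-\mu)\le\kappa^2H''+\Phi''(1)-\mu=\delta-\mu .
\]
So $\Lambda\le0$ when $\theta>0$, which excludes (B). Finally $\delta-\mu\ge\kappa^2H''>0$ excludes (C).
\end{proof}

A stored energy is \emph{polyconvex} \cite{Ball} if it is a convex function of $(F,\operatorname{cof}F,\det F)$. This is the standard hypothesis of existence theory in elastostatics. We now show that it does not prevent violent instability.

\begin{theorem}\label{t5}
For every $\kappa\in(0,1)$ there is a smooth, frame-indifferent, isotropic and polyconvex energy $W$ on $\{\det F>0\}$ with the following properties.
\begin{enumerate}
\item[(i)] $W$ is strongly elliptic everywhere, $W\ge0$ with equality only on $SO(3)$, and $W\to\infty$ as $\det F\to0$ or $|F|\to\infty$.
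\item[(ii)] The uniaxial stress $t\mapsto w_1(t,1,1)$ has positive first and negative second derivative for all $t>0$.
\item[(iii)] The shock from the stress-free state $F^-=I$ to $F^+=\diag(\kappa,1,1)$ is a fast shock. It is stable in one dimension, but violently unstable in three.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\ell$ with $\kappa<\ell<(1+\kappa)/2$, and a smooth $f$ with $f=0$ on $(-\infty,0]$ and $f'''>0$ on $(0,\infty)$. For $c>0$ let
\begin{equation}\label{example}
W(F)=\tfrac12(|F|^2-3)-\log\det F+c\,f\big(\ell(\kappa_1+\kappa_2+\kappa_3-3)-\det F+1\big).
\end{equation}
The sum $\kappa_1+\kappa_2+\kappa_3=\operatorname{tr}\sqrt{F^\top F}$ is convex in $F$ and smooth for $\det F>0$. As $f$ is convex and nondecreasing, $W-\frac12|F|^2$ is polyconvex, hence rank-one convex. So $W$ is polyconvex and strongly elliptic. The rest of (i) holds because the first two terms equal $\sum_i(\frac12(\kappa_i^2-1)-\log\kappa_i)$ and $f\ge0$. Property (ii) follows from
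\[
w_1(t,1,1)=t-t^{-1}-c(1-\ell)f'\big((1-\ell)(1-t)\big).
\]

Evaluate $f'>0$ and $f''>0$ at $(1-\ell)(1-\kappa)$. Up to terms independent of $c$,
\begin{gather*}
\alpha=cf''(1-\ell)^2,\qquad\delta=cf''(\ell-\kappa)^2,\qquad\beta=-cf''(1-\ell)(\ell-\kappa),\\
\mu=cf'\frac\ell{1+\kappa},\qquad s^2=cf'\frac{1-\ell}{1-\kappa}.
\end{gather*}
Let $c$ be large. Then $s^2I>A(I,e_1)=\diag(2,1,1)$, and $\mu<s^2$ because $2\ell<1+\kappa$. Also $s^2<\alpha$ by (ii). So the shock is fast. For $\eta=0$ we have $|\Delta|=(1-\kappa)(\alpha-s^2)|\lambda^+|\ne0$, which is one-dimensional stability. Finally $\beta<0$ and $\beta^2-\alpha\delta=O(c)$, so
\[
\beta(\beta-s^2)-\delta(\alpha-s^2)=s^2(\delta-\beta)+O(c)=c^2f'f''(1-\ell)(\ell-\kappa)+O(c)>0 .
\]
Thus \eqref{viol} holds.
\end{proof}

For $c=0$ the energy \eqref{example} is neo-Hookean, and the shock with the same compression is uniformly stable by Theorem \ref{t4}. The instability is therefore caused by adding a nonnegative polyconvex energy which vanishes to infinite order at the stress-free state.

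\appendix

\section{Solvability of the linear problem}\label{appA}

\begin{proposition}\label{solv}
Assume \eqref{S}. Let $m$ be large, $\max\nt E^{ij}-E_0^{ij}\nt_m$ small enough, and $\gamma\ge1$. If $\|f\|_m+|g|_m<\infty$, then \eqref{var} with $\Pi=I$ has a unique solution with $\|u\|_{m+1}<\infty$, and it satisfies \eqref{est}. If $f$ and $g$ vanish for $t<0$, so does $u$.
\end{proposition}

\begin{proof}
Uniqueness follows from Proposition \ref{apriori} with $m-1$ in place of $m$.

For existence, let $\mathcal X_n$ be the space of $u=\Pi_nu$ with $\|u\|_{m+2}<\infty$ and $u=a\psi$ on $\p\Omega$. For $0\le\vartheta\le1$ put $L_\vartheta=L_0+\vartheta(L-L_0)$. The map
\[
u\mapsto(\Pi_nL_\vartheta u,\ \p_1u-Z\psi)
\]
is bounded from $\mathcal X_n$ to the space of data $f=\Pi_nf$, $g=\Pi_ng$ with $\|f\|_m+|g|_m<\infty$. It depends continuously on $\vartheta$ in operator norm.

For $\vartheta=0$ it is an isomorphism. Indeed, at each frequency we have an ordinary differential equation with no real characteristic root. Its boundary value problem is uniquely solvable because $\Delta\ne0$, and the frequencies range over a compact set.

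Tangential derivatives are bounded operators on the range of $\Pi_n$, and $\p_1^2u$ can be recovered from the equation. So \eqref{est} yields $\|u\|_{m+2}\le C_{n,\gamma}(\|f\|_m+|g|_m)$, uniformly in $\vartheta$. By the method of continuity, the map is an isomorphism for $\vartheta=1$. The solutions with data $\Pi_nf$, $\Pi_ng$ satisfy \eqref{est} uniformly in $n$. A weak limit solves the problem and satisfies \eqref{est}.

Now let the data vanish for $t<0$. Put $\chi_j(t)=(j^{-1}+e^{\sigma t})^{-1}$ with $0<\sigma\le1$. This function is bounded, and $|\chi_j^{(l)}|\le C_l\sigma\chi_j$ for $l\ge1$. The function $\chi_ju$ solves the problem with data $\chi_jf$, $\chi_jg$, up to commutators of size $C\sigma(\|\chi_ju\|_{m+1}+|\chi_j\psi|_{m})$. By uniqueness it satisfies \eqref{est}. The commutators are absorbed for a small $\sigma$ independent of $j$ and $\gamma$.

Letting $j\to\infty$, we find that $u$ is also the solution for the weight $\gamma+\sigma$. By repetition, \eqref{est} holds for $u$ with arbitrarily large $\gamma$. Hence $\|e^{-\gamma t}u\|_{L^2}$ stays bounded as $\gamma\to\infty$, and $u=0$ for $t<0$.
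\end{proof}

\section{Proof of Theorem \ref{t2}}\label{appB}

The hodograph transformation preserves $H^{m+1}$ regularity, so we work with \eqref{nl}, \eqref{nlb}.

\emph{Approximate solution.} By compatibility and Borel's lemma there is a smooth $U^a$, compactly supported in space, which takes the initial data and equals $a\psi^a$ on the boundary. Its residuals in \eqref{nl} and in the second condition of \eqref{nlb} vanish to infinite order at $t=0$.

Extend $y^-$ smoothly to small negative times. In $U^a$ and $y^--\bar y^-$, replace $t$ by a smooth function $\vartheta(t)$ which equals $t$ near $0$, is constant for large $|t|$, and has $|\vartheta'|\le1$ and $\sup|\vartheta|$ small. Both functions are now defined for all $t$. Their first derivatives are $O(\eps)$, and all higher derivatives are bounded.

The problem is invariant under a simultaneous dilation of $t$, $x$ and $y$. After a large dilation, all derivatives of these two functions of orders $1$ to $m+5$ are $O(\eps)$. Let $\chi(t)$ be a cutoff equal to $1$ on $[-1,1]$. Multiply the residuals by $\chi$ and set them to zero for $t<0$. Since they are flat at $t=0$, a large enough dilation makes them arbitrarily small in $H^m$.

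\emph{Existence.} For $V=U-U^a$ and $\Psi=\psi-\psi^a$, the problem on $0<t<1$ reads
\begin{equation}\label{Veq}
E^{ij}[V]\p_i\p_jV=f^a+\mathcal R[V],\qquad V=a\Psi,\quad\p_1V=Z\Psi+g^a+\mathcal R_b[\Psi].
\end{equation}
Here $f^a$ and $g^a$ are the modified residuals, up to sign. The terms $E^{ij}[V]$ and $\mathcal R[V]$ are smooth functions of $(X,V,\p V)$, and $\mathcal R_b[\Psi]$ is a smooth function of $(X,\Psi,\p_t\Psi,\nabla'\Psi)$. Both remainders vanish at zero. Their linearizations at zero have coefficients of size $O(\eps)$ in $W^{m,\infty}$. For $\mathcal R$ this is because each term contains a derivative of order at least two of $U^a$ or $y^-$. For $\mathcal R_b$ it is because $Z$ is the linearization of $\mathcal B$ at the planar shock.

Take $\gamma=1$. Let $\mathcal S$ be the set of $V$ which vanish for $t<0$, equal $a\Psi$ on the boundary, and satisfy $\|V\|_{m+1}+|\Psi|_{m+1}\le\eps$. On $\mathcal S$ the Moser inequalities give
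\[
\nt E^{ij}[\chi V]-E_0^{ij}\nt_m\le C\eps,\qquad\|\mathcal R[\chi V]\|_m+|\mathcal R_b[\chi\Psi]|_m\le C\eps^2 .
\]
Insert $\chi V$ and $\chi\Psi$ in the square brackets of \eqref{Veq} and solve the resulting linear problem by Proposition \ref{solv}. If $\eps$ is small and the residuals are small enough, this defines a map $V\mapsto V'$ of $\mathcal S$ into itself.

The difference $V_1'-V_2'$ solves a linear problem whose sources are
\[
\big(E^{ij}[\chi V_2]-E^{ij}[\chi V_1]\big)\p_i\p_jV_2'+\mathcal R[\chi V_1]-\mathcal R[\chi V_2],\qquad\mathcal R_b[\chi\Psi_1]-\mathcal R_b[\chi\Psi_2].
\]
Their norms of order $m-1$ are at most $C\eps(\|V_1-V_2\|_m+|\Psi_1-\Psi_2|_m)$. By Proposition \ref{apriori} at order $m-1$, the map is a contraction for the norm $\|V\|_m+|\Psi|_m$. The set $\mathcal S$ is complete in this norm. The fixed point solves \eqref{Veq} for $t<1$ and vanishes for $t<0$. Undoing the dilation gives the required solution.

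\emph{Uniqueness.} Let $V+Y$ be a second solution in $H^{m+1}$. The equation determines the time derivatives at $t=0$ up to order $m$, so $Y$ extends by zero to $t<0$ within $H^{m+1}$. Suppose that $Y=0$ for $t<t_0$, where $0\le t_0<1$. For $t_1>t_0$ close to $t_0$, the norm of $Y$ in $H^{m+1}(\{t<t_1\})$ is as small as we wish. Extend $Y$ beyond $t_1$ by a higher order reflection and a cutoff in $t$. This keeps the norm small and keeps $Y$ parallel to $a$ on the boundary.

Then $Y$ solves a problem \eqref{var} with the coefficients $E^{ij}[\chi V]$ and with two kinds of sources. Those of the first kind are linear in $Y$ and its first derivatives, which are tangential in the boundary source. Their coefficients are $O(\eps)$ in $W^{m-1,\infty}+H^{m-1}$. Those of the second kind lie in $H^{m-1}$ and are supported in $t\ge t_1$.

We apply Proposition \ref{apriori} at order $m-1$. The first kind is absorbed uniformly in $\gamma$, and we get
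\[
\|e^{-\gamma t}Y\|_{L^2(\Omega)}\le Ce^{-\gamma t_1}\qquad\text{for all }\gamma\ge1 .
\]
Hence $Y=0$ for $t<t_1$. By continuation, the two solutions agree on the whole interval. \hfill$\Box$

\end{document}
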